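\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\let\nc\newcommand
\let\dmo\DeclareMathOperator
\nc\fo{\mathfrak{o}}
\nc\fn{\mathfrak{n}}
\nc\Q{\mathbb{Q}}
\nc\Z{\mathbb{Z}}
\nc\Ql{\Q_\ell}
\nc\Lef{\mathbb{L}}
\nc\PP{\mathbb{P}}
\nc\Gm{\mathbb{G}_m}
\nc\one{\mathbf{1}}
\nc\cM{\mathcal{M}}
\nc\cD{\mathcal{D}}
\nc\cE{\mathcal{E}}
\nc\cH{\mathcal{H}}
\nc\cI{\mathcal{I}}
\nc\cJ{\mathcal{J}}
\nc\cO{\mathcal{O}}
\nc\cY{\mathcal{Y}}
\nc\cZ{\mathcal{Z}}
\nc\HM{H_\cM}
\nc\HMO{H_{\cM/\fo}}
\nc\HMf{H_{\cM,f}}
\nc\HMnr{H_{\cM,nr}}
\nc\Fbar{\overline F}
\nc\Ubar{\overline U}
\nc\Ybar{\overline Y}
\nc\G{\Gamma}
\nc\Fr{\mathrm{Fr}}
\nc\CHg{CH_0^{\mathrm{gen}}}
\dmo{\Spec}{Spec}\dmo{\Hom}{Hom}\dmo{\End}{End}
\dmo{\Pic}{Pic}\dmo{\DM}{DM}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
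\newtheorem{corol}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}

\title{Integral elements of $K$-theory\\ and products of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
  Scholl proved that integral and unramified motivic cohomology agree
  in weights $n\ge d$ for a product of $d$ curves over a number field.
  We prove the same for every $d$-dimensional product of curves and
  surfaces not of general type. The motives of these varieties are in
  general not of abelian type. For a single surface not of general
  type the comparison holds for all higher $K$-groups and all weights.
  The proof is unconditional and allows arbitrary reduction.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In \cite[Theorem 1.1]{SII} Scholl compared two notions of integrality
for the motivic cohomology of a product of $d$ curves, one defined by
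regular models and one by $\ell$-adic ramification. He showed that
they agree in weights $n\ge d$. We extend this to a class of motives
which is not generated by curves. Call a variety \emph{admissible} if
it is a product of smooth projective curves and smooth projective
surfaces of Kodaira dimension at most one.

\begin{thm}
  \label{thm:main}
  Let $M$ be an effective Chow motive over a number field $F$, whose
  ring of integers is $\fo$. Suppose that, over some finite extension
  of $F$, $M$ is a direct factor of a finite sum of motives of
  admissible varieties of dimension $\le d$. Let $i\le 2n-1$. If
  $n\ge d$, or if $n\le 2$, then
  \[
  \HMO^i(M,n)=\HMnr^i(M,n).
  \]
\end{thm}

When $d\le3$ the two ranges cover every $n$, and we obtain:

\begin{corol}
  \label{cor:surf}
  Let $U/F$ be a smooth projective surface not of general type, or a
  smooth projective threefold which over $\Fbar$ is rationally
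  dominated by the product of such a surface and a curve. Then
  $\HMO^i(U,n)=\HMnr^i(U,n)$ for all $n$ and all $i\le 2n-1$.
\end{corol}

(Three cases are not settled here: arbitrary surfaces of general type,
the weights $2<n<d$, and the local conditions at places dividing
$\ell$.)

Here are the definitions, which are those of \cite{SI,SII}. Let $F$ be
a number field or a finite extension of $\Q_p$. For $U/F$ smooth and
projective, $\HM^i(U,n)$ is the Adams eigenspace
$K^{(n)}_{2n-i}(U)\subset K_{2n-i}(U)\otimes\Q$. If $U$ has a regular
proper flat model $X$ over $\fo$, the \emph{integral} part
$\HMO^i(U,n)$ is the image of $K^{(n)}_{2n-i}(X)$. By \cite[\S1]{SI}
this extends to a functor on effective Chow motives.

Let $V_\ell$ be the part of $H^{i-1}(U\otimes\Fbar,\Ql(n))$ cut out by
a motive $M\subset h(U)$. For $i<2n$ the $\ell$-adic regulator induces
an Abel--Jacobi map $\HM^i(M,n)\to H^1(F,V_\ell)$. Let $v\nmid\ell$ be
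a finite place, with inertia group $I_v$ and residual Galois group
$\G_v$. Restriction to inertia gives
\[
r_{v,\ell}\colon \HM^i(M,n)\longrightarrow H^1(I_v,V_\ell)^{\G_v}.
\]
The \emph{unramified} part $\HMnr^i(M,n)$ is the intersection of the
kernels of all the $r_{v,\ell}$. It contains the group $\HMf^i(M,n)$
of Bloch and Kato \cite{BK}, which is subject to further conditions at
$v\mid\ell$. So Theorem \ref{thm:main} includes the assertion
$\HMf\subset\HMO$. The general expectation (compare
\cite[Conjecture 1.2]{SII}) is as follows.

\begin{conj}
  \label{conj:main}
  For all $M$ and $i<2n$ one has $\HMO^i(M,n)=\HMnr^i(M,n)$, and for
  each $v$ the kernel of $r_{v,\ell}$ is the same for all $\ell$ prime
  to $v$.
\end{conj}

For the motives and weights of Theorem \ref{thm:main}, both assertions
follow from a sharper local statement.

\begin{thm}
  \label{thm:local}
  Let $F$ be a finite extension of $\Q_p$, with place $v$, and let
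  $M$, $d$, $i$, $n$ satisfy over $F$ the hypotheses of Theorem
  \ref{thm:main}. For every $\ell\ne p$ the map $r_{v,\ell}$ vanishes
  on $\HMO^i(M,n)$ and induces an injection
  \[
  \bigl(\HM^i(M,n)/\HMO^i(M,n)\bigr)\otimes_\Q\Ql
  \hookrightarrow H^1(I_v,V_\ell)^{\G_v}.
  \]
\end{thm}

If $i\le 2n-2$, the target vanishes at places of good reduction by the
Weil conjectures. In that case the quotient $\HM^i(M,n)/\HMO^i(M,n)$
in Theorem \ref{thm:main} is therefore finite-dimensional.

The earlier results rest on cases of the Tate conjecture. Jannsen
deduced $\HMO=\HMnr$ from the Tate and Parshin conjectures together
with the monodromy-weight conjecture (see \cite[\S2]{SII}). Scholl
made this unconditional in his range by using Soul\'e's theorem on
products of curves over finite fields \cite{So}. For such products,
Kahn \cite{Ka}, following Geisser \cite{Ge}, showed that the Tate
conjecture implies Parshin's conjecture and the agreement of rational
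with numerical equivalence. A proof of the Tate conjecture for all
abelian varieties over finite fields has recently appeared
\cite{OAI,Mi}. Combined with Jannsen's criterion, these results remove
the restriction on $n$ for products of curves. We do not use them.

That line of argument is confined to motives of abelian type, and
Corollary \ref{cor:surf} already goes outside this class. For example,
take a newform of weight $3$ and level $N$ without complex
multiplication. Its $\ell$-adic representation occurs in $H^2$ of the
elliptic modular surface over $X_1(N)$, has Hodge--Tate weights $0$
and $2$, and has Zariski dense image in $GL_2$ \cite{Ri}. But for a
motive of abelian type, the adjoint representation of the $\ell$-adic
monodromy group has Hodge--Tate weights in $\{-1,0,1\}$. Moreover, the
Tate conjecture for elliptic surfaces over finite fields is the
Birch--Swinnerton-Dyer conjecture over function fields, and is open.

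We therefore replace the Tate conjecture by a duality between the
motivic homology and the motivic cohomology of the special fibre. This
duality is a known way of formulating the conjectures of Beilinson and
Parshin (see for instance \cite{Sb}). It suits our problem because it
passes through the localisation sequences of a degenerate fibre, which
injectivity of the cycle map does not, and because it can be checked
without constructing any cycles.

In \S\ref{sec:prelim} we reduce the theorems to three propositions,
and establish the duality by Soul\'e's method of Frobenius
eigenvalues. In \S\ref{sec:hom} we show that the duality implies the
comparison, and in \S\ref{sec:models} we construct the required
models. Soul\'e's method needs a polynomial relation for Frobenius on
the Chow motive of an elliptic surface. For lack of a published
reference, this auxiliary result is proved in \S\ref{sec:frob}. The
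relation is a rank two analogue of the Stickelberger relations of
Coleman \cite{Col} and Anderson \cite{And}. We obtain it by treating
isogenies as zeros of a section of a vector bundle, as is done for
special cycles on moduli of shtukas in \cite{FYZ}.

\section{Preliminaries}
\label{sec:prelim}

We use three properties of integrality, proved in \cite[\S1]{SI} and
recalled in \cite[\S\S1--2]{SII}. It is functorial in the Chow motive.
A class is integral if and only if it becomes so over a finite
extension. A class over a number field is integral if and only if it
is integral over every $F_v$.

The last property reduces Theorem \ref{thm:main} to Theorem
\ref{thm:local}. To deduce the threefold case of Corollary
\ref{cor:surf}, resolve the rational map by blowing up points and
smooth curves $C$. This adds to the motive only summands $\Lef$,
$\Lef^2$ and $h(C)\otimes\Lef$, where $\Lef$ is the Lefschetz motive,
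so Theorem \ref{thm:main} applies with $d=3$.

From now on $F$ is a finite extension of $\Q_p$, with uniformiser
$\varpi$ and residue field $k$ of order $q$. We drop $v$ from the
notation.

Let $\DM(T)$ be the triangulated category of constructible motives
with rational coefficients over a scheme $T$ \cite{CD1}. For
$f\colon Z\to\Spec k$ separated of finite type, put
$h_c(Z)=f_!\one\in\DM(k)$. There is a K\"unneth formula, and for
$Z'\subset Z$ closed there is a triangle
\begin{equation}
  \label{eq:loc}
  h_c(Z\setminus Z')\longrightarrow h_c(Z)\longrightarrow h_c(Z')
  \longrightarrow h_c(Z\setminus Z')[1].
\end{equation}
Chow motives form a full subcategory of $\DM(k)$, with $h(Z)=h_c(Z)$
for $Z$ smooth and projective, and $\Lef=\one(-1)[-2]$. For
$N\in\DM(k)$ put
\[
H^a(N,m)=\Hom(\one(-m)[-a],N),\qquad H_a(N,m)=\Hom(N,\one(-m)[-a]).
\]
Composition defines a pairing
\begin{equation}
  \label{eq:pair}
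  H^a(N,m)\times H_a(N,m)\longrightarrow \End(\one)=\Q .
\end{equation}
We say that $N$ is \emph{$m$-perfect} if, for every $a$, this is a
perfect pairing of finite-dimensional spaces. The maps
$H^a(N,m)\to H_a(N,m)^\vee$ form a natural transformation of
homological functors. So by the five lemma the $m$-perfect objects
form a thick subcategory: they are closed under shifts, cones and
direct factors.

\begin{prop}
  \label{prop:crit}
  Let $X$ be regular, projective and flat over $\fo$, of pure relative
  dimension $d$, with generic fibre $U$ and special fibre $Y$. If
  $h_c(Y)$ is $(d+1-n)$-perfect, then the conclusion of Theorem
  \ref{thm:local} holds for $M=h(U)$ and all $i<2n$.
\end{prop}

This is proved in \S\ref{sec:hom}. To apply it, call a smooth
projective connected surface over $k$ \emph{elliptic or ruled} if its
function field is that of a smooth projective geometrically connected
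curve of genus $\le1$ over a global function field. Let $\cD_d$ be the
thick subcategory of $\DM(k)$ generated by the $h(Z)$, where
$\dim Z\le d$ and $Z$ is a product of finite \'etale $k$-schemes,
smooth projective curves, and elliptic or ruled surfaces. Then
$\cD_d\otimes\cD_e\subset\cD_{d+e}$ and $\Lef\in\cD_1$.

\begin{prop}
  \label{prop:perfect}
  Every object of $\cD_d$ is $m$-perfect for $m\le1$ and for
  $m\ge d-1$.
\end{prop}

\begin{prop}
  \label{prop:models}
  Let $U/F$ be admissible of dimension $d$. After any sufficiently
  large finite extension of $F$, there is a regular projective flat
  $X/\fo$ of pure relative dimension $d$ such that $h(U)$ is a direct
  factor of $h(X_F)$ and $h_c(X_k)\in\cD_d$.
\end{prop}

Here ``sufficiently large'' means containing a certain fixed finite
extension. Proposition \ref{prop:models} is proved in
\S\ref{sec:models}.

\begin{proof}[Proof of Theorem \ref{thm:local}]
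  The conclusion is stable under finite sums and direct factors. It
  also descends from a finite extension, since both $\HM/\HMO$ and
  $H^1(I,V_\ell)$ inject into the corresponding groups over the
  extension. The condition on $n$ persists if $d$ is decreased. So we
  may assume $M=h(X_F)$, with $X$ as in Proposition \ref{prop:models}.
  Put $m=d+1-n$. Then $n\ge d$ means $m\le1$, and $n\le2$ means
  $m\ge d-1$. Now apply Propositions \ref{prop:perfect} and
  \ref{prop:crit}.
\end{proof}

We turn to Proposition \ref{prop:perfect}. Write $\Fr$ for the
$q$-power Frobenius of a $k$-scheme. The maps $\Fr^*$ define an
endomorphism $\pi$ of every Chow motive over $k$, compatible with
morphisms and tensor products. If $Z$ is smooth and projective of pure
dimension $e$, then
\begin{equation}
  \label{eq:pd}
  H^a(h(Z),m)=\HM^a(Z,m),\qquad H_a(h(Z),m)=\HM^{2e-a}(Z,e-m),
\end{equation}
and \eqref{eq:pair} is cup product followed by the degree. On
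$K$-theory $\Fr^*$ is the Adams operator $\psi^q$ \cite{So}, and
$\Fr_*\Fr^*=q^e$. Hence $\pi$ acts as $q^m$ on both groups in
\eqref{eq:pd}.

Say that a Chow motive $N$ \emph{has weight $w$} if $P(\pi)=0$ in
$\End(N)$ for a nonzero $P\in\Q[t]$ all of whose complex roots have
absolute value $q^{w/2}$. Weights add under tensor product and are
preserved by finite extension of $k$. If $N$ has weight $w\ne2m$, then
$P(q^m)\ne0$ annihilates $H^*(N,m)$ and $H_*(N,m)$, so these groups
vanish.

\begin{thm}
  \label{thm:weights}
  Let $Z/k$ be a smooth projective curve, or an elliptic or ruled
  surface. After a finite extension of $k$ there is a decomposition
  $h(Z)=\bigoplus_{w\ge0}h^w(Z)$ in which $h^w(Z)$ has weight $w$,
  $h^0(Z)$ is a sum of copies of $\one$, and $h^1(Z)$ is a direct
  factor of the motive of a curve.
\end{thm}

For curves this is Weil's theorem. For surfaces it is proved in
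\S\ref{sec:frob}.

\begin{proof}[Proof of Proposition \ref{prop:perfect}]
  It is enough to treat a generator $h(Z)$, of pure dimension
  $e\le d$. By \eqref{eq:pd} it is $m$-perfect if and only if it is
  $(e-m)$-perfect, so we may assume $m\le1$. We may also extend $k$,
  since a perfect pairing invariant under a finite group remains
  perfect on the invariants.

  Applying Theorem \ref{thm:weights} to the factors of $Z$ gives
  $h(Z)=\bigoplus_{w\ge0}N^w$ with $N^w$ of weight $w$. Only $N^{2m}$
  contributes to \eqref{eq:pair}. For $m<0$ there is nothing to prove.
  For $m=0$, the motive $N^0$ is a sum of copies of $\one$, which is
  $0$-perfect.

  For $m=1$, the motive $N^2$ is a sum of terms $h^2(Z_1)$ and
  $h^1(Z_1)\otimes h^1(Z_2)$, where $Z_1$, $Z_2$ are factors of $Z$.
  Each term is a direct factor of $h(T)$ for some smooth projective
  surface $T$. It therefore suffices to show that every such $h(T)$ is
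  $1$-perfect. Since $\cO(T)^\times$ is finite, $\HM^a(T,1)=0$ for
  $a\ne2$. For $a=2$ the pairing is the intersection form on
  $\Pic(T)\otimes\Q$. This space is finite-dimensional, and the form
  is nondegenerate because numerically trivial line bundles over a
  finite field are torsion.
\end{proof}

The following observation shows what the excluded weights involve.
Suppose that $X/\fo$ is smooth and projective, and that
$z\in CH^{n-1}(X)\otimes\Q$ is homologically trivial on the geometric
generic fibre. Then $z\cup\varpi\in\HM^{2n-1}(X_F,n)$ is unramified,
and its boundary is $\pm z|_{X_k}$. So the comparison in weight $n$
forces $z|_{X_k}$ to vanish modulo rational equivalence. In the first
excluded case, $d=4$ and $n=3$, this is a statement about cycles of
codimension two on a fourfold.

\section{Homological setting}
\label{sec:hom}

In this section we prove Proposition \ref{prop:crit}. We need the six
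operations on $\DM$ and the following facts.
\begin{itemize}
\item For $T$ regular, $\Hom_{\DM(T)}(\one,\one(n)[i])$ is
  $K^{(n)}_{2n-i}(T)$ \cite[14.2.14]{CD1}.
\item For a closed immersion $\iota$ of codimension $c$ between
  regular schemes, $\iota^!\one\simeq\one(-c)[-2c]$
  \cite[14.4.1]{CD1}.
\item There is an $\ell$-adic realisation which commutes with the six
  operations \cite[\S7.2]{CD2}. On motivic cohomology it induces the
  $\ell$-adic regulator.
\end{itemize}

Let $f\colon X\to\Spec\fo$ and $f_s\colon Y\to\Spec k$ be the
structure maps, and $g\colon Y\to X$ the inclusion. Embedding $X$ in a
projective space and using purity, we get
$f^!\one\simeq\one(d)[2d]$. Purity for the closed point of $\Spec\fo$
then gives
\[
g^!\one\simeq f_s^!\one(-d-1)[-2d-2].
\]
Put $m=d+1-n$ and $a=2d+1-i$. By adjunction, the group with supports
$\Hom(\one,g^!\one(n)[i+1])$ is $H_a(h_c(Y),m)$. The localisation
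sequence therefore reads
\[
\HM^i(X,n)\longrightarrow\HM^i(U,n)\overset{\partial}\longrightarrow
H_a(h_c(Y),m),
\]
so that $\HMO^i(U,n)=\ker\partial$.

Let $X^{nr}$ and $U^{nr}$ be the base changes to the strict
Henselisation of $\fo$, and let $\Ubar$, $\Ybar$ be the geometric
fibres. Realising the construction above gives a commutative square
\begin{equation}
  \label{eq:square}
  \vcenter{\xymatrix{
      \HM^i(U,n)\otimes\Ql \ar[r]^-{\partial} \ar[d]_{\rho}
      & H_a(h_c(Y),m)\otimes\Ql \ar[d]^{\rho_Y} \\
      H^i(U^{nr},\Ql(n)) \ar[r] & H^a(\Ybar,\Ql(m))^\vee .
    }}
\end{equation}
Since $I$ has $\ell$-cohomological dimension one, there is an exact
sequence
\[
0\to H^1(I,V_\ell)\to H^i(U^{nr},\Ql(n))\to H^i(\Ubar,\Ql(n)).
\]
By functoriality of the Hochschild--Serre spectral sequence, $\rho$ is
the linear extension of $r_\ell$ followed by the first of these maps.
So we must show that $\ker\rho=\ker\partial\otimes\Ql$.

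If a class comes from $X$, its image under $\rho$ comes from
\[
H^i(X^{nr},\Ql(n))^\G=H^i(\Ybar,\Ql(n))^\G .
\]
This group is zero, because $H^i(\Ybar,\Ql(n))$ has weights
$\le i-2n<0$ \cite{DeW2}. Hence
$\ker\partial\otimes\Ql\subset\ker\rho$.

For the reverse inclusion it suffices, by \eqref{eq:square}, to show
that $\rho_Y$ is injective. By hypothesis there are dual bases $(y_j)$
of $H_a(h_c(Y),m)$ and $(c_j)$ of $H^a(h_c(Y),m)$. Realisation
respects composition. So the functional $\rho_Y(y_j)$ takes the value
$\delta_{jj'}$ on the class of $c_{j'}$ in $H^a(\Ybar,\Ql(m))$. The
$\rho_Y(y_j)$ are thus linearly independent over $\Ql$. This proves
Proposition \ref{prop:crit}.\qed

\medskip

Note that the argument uses neither the monodromy-weight conjecture
nor the local invariant cycle theorem.

\section{Semistable models}
\label{sec:models}

An arbitrary alteration of an elliptic surface may be of general type,
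so the models in Proposition \ref{prop:models} have to be chosen with
some care. Put
\[
\Sigma_r=\Spec\fo[x_0,\dots,x_r]/(x_0\cdots x_r-\varpi).
\]
An $\fo$-scheme is \emph{strictly semistable} if it is Zariski-locally
smooth over some $\Sigma_r$. Its \emph{strata} are the connected
components of the loci of points lying on exactly $c$ components of
the special fibre, for $c\ge1$.

Call a projective, equidimensional, strictly semistable $X$
\emph{elementary} if $h_c(Z)\in\cD_{\dim Z}$ for every stratum $Z$. We
allow $X$ to be disconnected. If $X$ is elementary of relative
dimension $d$, then it is regular, and $h_c(X_k)\in\cD_d$ by
\eqref{eq:loc}. Proposition \ref{prop:models} therefore follows from
the next two lemmas. That a product of strictly semistable schemes has
a strictly semistable resolution is known \cite{Ha}; we need in
addition a description of the strata.

\begin{lem}
  \label{lem:product}
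  If $X_1$ and $X_2$ are elementary, then $(X_1\times_\fo X_2)_F$ has
  an elementary model.
\end{lem}

\begin{proof}
  Order the components of each special fibre. Let $\cI_a$ be the ideal
  of the sum of the first $a$ components for $X_1$, and define $\cJ_b$
  in the same way for $X_2$. We regard these as invertible ideals on
  $X_1\times X_2$. Let $X$ be the blowup of $X_1\times X_2$ in
  $\prod_{a,b}(\cI_a+\cJ_b)$. It is projective, and the generic fibre
  is unchanged.

  Let $Z=Z_1\times Z_2$ be a product of strata. Near a point of $Z$,
  the scheme $X_1\times X_2$ is smooth over $\Sigma_r\times\Sigma_s$,
  and $Z$ is the inverse image of the origin. Number the coordinates
  $x_0,\dots,x_r$ and $y_0,\dots,y_s$ according to the chosen orders.
  Apart from $(1)$ and $(\varpi)$, the ideals $\cI_a$ and $\cJ_b$ are
  then generated by
  \[
  \xi_\mu=x_0\cdots x_{\mu-1}\quad(1\le\mu\le r),\qquad
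  \eta_\nu=y_0\cdots y_{\nu-1}\quad(1\le\nu\le s).
  \]
  In each local ring of the blowup these elements are totally
  preordered by divisibility. So the blowup of
  $\Sigma_r\times\Sigma_s$ is covered by charts indexed by the
  shuffles $\zeta_1,\dots,\zeta_{r+s}$ of the two sequences. Put
  $\zeta_0=1$ and $\zeta_{r+s+1}=\varpi$. The chart of a shuffle is
  $\Sigma_{r+s}$, with coordinates $z_c=\zeta_{c+1}/\zeta_c$. Hence
  $X$ is strictly semistable.

  In such a chart the fibre over the origin is a union of coordinate
  strata. On each of them, the coordinates $z_c$ which do not vanish
  are exactly the ratios $(\xi_\mu/\eta_\nu)^{\pm1}$ for those pairs
  which generate the same ideal.

  Globally, partition the inverse image of $Z$ according to which of
  the relations $\subsetneq$, $=$, $\supsetneq$ holds between
  $\cI_a\cO_X$ and $\cJ_b\cO_X$ for each $(a,b)$. The local
  description shows that each nonempty piece, with its reduced
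  structure, is a fibre product over $Z$ of some of the $\Gm$-torsors
  $\mathrm{Isom}(\cI_a,\cJ_b)|_Z$. It also shows that the strata of
  $X$ are the connected components of these pieces.

  A $\Gm$-torsor $T'\to T$ is the complement of the zero section in a
  line bundle, so \eqref{eq:loc} gives a triangle
  $h_c(T')\to h_c(T)\otimes\Lef\to h_c(T)$. Thus $h_c(T)\in\cD_e$
  implies $h_c(T')\in\cD_{e+1}$. Since $h_c(Z)\in\cD_{\dim Z}$, the
  model $X$ is elementary.
\end{proof}

\begin{lem}
  \label{lem:factor}
  Let $W/F$ be a smooth projective curve, or a smooth projective
  surface of Kodaira dimension $\le1$. After any sufficiently large
  finite extension of $F$, the motive $h(W)$ is a direct factor of
  $h(X_F)$ for an elementary $X$ of relative dimension $\dim W$.
\end{lem}

\begin{proof}
  We may assume that $W$ is geometrically connected. By
  \eqref{eq:loc}, every $k$-scheme $Z$ of dimension $\le1$ has
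  $h_c(Z)\in\cD_{\dim Z}$. So the case of curves is the semistable
  reduction theorem. An abelian surface is the image of a product of
  two curves, and is covered by Lemma \ref{lem:product}.

  Every other surface of Kodaira dimension $\le1$ is rationally
  dominated over $\Fbar$ by a surface with a genus one fibration. This
  is immediate from the classification, except for K3 surfaces, where
  it is the theorem of Bogomolov and Mumford (\cite[Appendix]{MM},
  \cite[Ch.~13, \S2]{Hu}). Fix $N\ge3$ prime to $p$. After extending
  $F$ and covering the base curve, we may assume that $W$ is
  rationally dominated by an elliptic curve $E$ over the function
  field of a curve $C/F$, and that $E$ has a full level $N$ structure.

  This gives a morphism from $C$ to the compactified modular curve
  $X(N)$, which is projective over $\fo$ \cite{DR}. Apply
  \cite[Theorem 6.5]{DJ} to a projective model of $C$ mapping to
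  $X(N)$. After a further covering of $C$ and extension of $F$, we
  obtain a projective strictly semistable model $B$ of $C$ with a
  morphism $B\to X(N)$. Moreover the special fibre and the inverse
  image of the cusps together form a strict normal crossings divisor
  $D$, whose horizontal part is \'etale over $\fo$. Such a model then
  exists over every further finite extension: one resolves the double
  points $xy=\varpi^e$ of the base change.

  Let $W'$ be the minimal regular model of $E$ over $C$. Enlarge $F$
  so that $W'\dashrightarrow W$ is resolved by blowing up rational
  points. Then $h(W)$ is a direct factor of
  $h(W')\oplus\Lef^{\oplus c}$ for some $c$, and hence of
  $h(W')^{\oplus(c+1)}$. It remains to treat $W'$, over this field or
  any finite extension of it.

  Pull back the universal generalised elliptic curve to $B$. The
  result is a projective semistable curve, smooth outside $D$. It is
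  \emph{split}: in each fibre the components are smooth and
  geometrically irreducible, and the nodes are rational. Indeed the
  singular fibres are $N$-gons with a rational smooth point on each
  side. By \cite[Proposition 3.6]{DJ}, such a curve has a projective
  modification $X$ which is regular and is again a split semistable
  curve over $B$, smooth outside $D$.

  At a node, $X$ has a formal equation $uv=t$ over $B$. Regularity
  forces $t$ to be a local equation for a single component of $D$. So
  $X_k$ is a reduced normal crossings divisor. No component of $X_k$
  crosses itself, because the fibres over the generic points of $B_k$
  have smooth components. Thus $X$ is strictly semistable.

  By flatness each component of $X_k$ dominates a component of $B_k$.
  Its generic fibre is a component of a split semistable curve of
  arithmetic genus one. It is therefore an elliptic or ruled surface,
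  and $X$ is elementary by \eqref{eq:loc}. Finally $X_F$ maps
  birationally onto the minimal model $W'$, so $h(W')$ is a direct
  factor of $h(X_F)$.
\end{proof}

\section{Frobenius relations}
\label{sec:frob}

It remains to prove Theorem \ref{thm:weights} for surfaces. Fix an
algebraically closed field $\Omega$ of transcendence degree $2$ over
$k$. For a surface $Z/k$, not necessarily proper or connected, put
\[
\CHg(Z)=\varinjlim_{Z^\circ}CH_0(Z^\circ_\Omega)\otimes\Q,
\]
where $Z^\circ$ runs over the dense open subschemes of $Z$. Call
$z\in Z(\Omega)$ \emph{generic} if it lies over a generic point of
$Z$. All other points have class zero in $\CHg(Z)$.

A dominant rational map of irreducible surfaces is finite over a dense
open set, and so induces a pushforward on $\CHg$. For a map which is
not dominant we take the pushforward to be zero. In both cases $[z]$
is sent to the class of its image, and the pushforward commutes with
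that by $\Fr$.

\begin{prop}
  \label{prop:poly}
  Let $Z$ be a geometrically connected elliptic or ruled surface.
  After a finite extension of $k$, there are a generic point $z$ and a
  nonzero $P\in\Q[t]$, with all complex roots of absolute value
  $\le q$, such that $P(\Fr)[z]=0$ in $\CHg(Z)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:weights}, granted Proposition
  \ref{prop:poly}]
  Extending $k$, we may assume that $Z$ is geometrically connected and
  has a refined Chow--K\"unneth decomposition \cite[\S7.2]{KMP}
  \[
  h(Z)=\one\oplus h^1\oplus(\Lef^{\oplus b}\oplus t^2)\oplus
  (h^1\otimes\Lef)\oplus\Lef^2,
  \]
  where $h^1$ is a direct factor of the $h^1$ of a curve. We have only
  to show that the transcendental part $t^2$ has weight $2$.

  Let $\gamma$ be the graph of $\Fr$. The cycle $P(\Fr)[z]$ is the
  restriction of the correspondence $P(\gamma)$ to a geometric generic
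  fibre of the first projection $Z\times Z\to Z$. Extension of the
  base field is injective on rational Chow groups. So Proposition
  \ref{prop:poly} and the localisation sequence show that $P(\gamma)$
  is rationally equivalent to a cycle supported on
  $(D\times Z)\cup(Z\times D)$, for some curve $D$. The same then
  holds for its transpose.

  Such correspondences induce zero on $t^2$
  \cite[Theorem 7.4.3]{KMP}. Hence $P$ annihilates both $\pi=\Fr^*$
  and $q^2\pi^{-1}=\Fr_*$ on $t^2$. Every root $\lambda$ of the
  minimal polynomial of $\pi$ on $t^2$ thus satisfies $|\lambda|\le q$
  and $|q^2/\lambda|\le q$, so that $|\lambda|=q$.
\end{proof}

We shall deduce Proposition \ref{prop:poly} from a relation on
Drinfeld modular surfaces. Let $C/k$ be a smooth projective
geometrically connected curve, with function field $K$ and a rational
point $\infty$. Put $A=\cO(C\setminus\infty)$, and let $\fn\subset A$
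be a nonzero ideal with at least two prime factors. Let $\cY$ be the
fine moduli scheme of Drinfeld $A$-modules of rank two, of
characteristic prime to $\fn$, with full level $\fn$ structure. It is
a smooth affine surface over $k$, smooth over $\Spec A$
\cite[\S5]{Dr1}.

Let $\phi\in\cY(\Omega)$ be generic. Its characteristic
$x\colon A\to\Omega$ is then injective. For $j\ge0$ put
\[
T_j[\phi]=\sum_H\,[\phi/H].
\]
Here $H$ runs over the $A$-submodules of $\phi(\Omega)$ of order $q^j$
with $H\cap\phi[\fn]=0$, and $\phi/H$ carries the induced level
structure. Thus $T_j$ is the sum of the Hecke operators
$T_{\mathfrak a}$ over the ideals $\mathfrak a$ of degree $j$ prime to
$\fn$.

\begin{prop}
  \label{prop:drinfeld}
  For all sufficiently large $\nu$,
  \[
  \sum_{m,j\ge0,\ m+j\le2\nu}\Fr^m\,T_j[\phi]=0
  \quad\text{in }\CHg(\cY).
  \]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:poly}, granted
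  Proposition \ref{prop:drinfeld}]
  The assertion passes from a surface to any surface which it
  rationally dominates. So we may cover the base curve of the
  fibration and extend $k$.

  If the generic fibre has genus zero or is isotrivial, this reduces
  us to a product of two curves with rational points $o_1$, $o_2$. In
  $\CHg$ we have
  $[(z_1,z_2)]=([z_1]-[o_1])\times([z_2]-[o_2])$. This class comes
  from $J_1(\Omega)\otimes J_2(\Omega)$, where $J_1$, $J_2$ are the
  Jacobians. So we can take for $P$ the polynomial whose roots are the
  products of a Frobenius eigenvalue of $J_1$ with one of $J_2$.

  Otherwise the $j$-invariant has a pole. We may then assume that the
  generic fibre is an elliptic curve $E/K$ with split multiplicative
  reduction at a rational point $\infty$ of $C$. Take $\fn$ divisible
  by the part of the conductor prime to $\infty$. Write
  $\sum a_jt^j$, with $t=q^{-s}$, for the $L$-series of $E$ without
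  its Euler factors at $\infty$ and at the primes dividing $\fn$.

  We use the modularity theorem of Deligne, Drinfeld and Zarhin (see
  \cite[\S8]{GR}, \cite[\S3.3]{Ul}). It says that $E$ is a quotient of
  the Jacobian of the Drinfeld modular curve, on which each Hecke
  operator $T_{\mathfrak a}$ prime to $\fn$ acts by the corresponding
  coefficient of the $L$-series. So there is a $K$-morphism
  $\Phi\colon\cY_K\to E$, nonconstant on some component, such that for
  each $j$ the morphism
  \[
  \phi\longmapsto\sum_H\Phi(\phi/H)-a_j\Phi(\phi)
  \]
  is constant on each geometric component of $\cY_K$. The sum is taken
  in $E$, over the same $H$ as in the definition of $T_j$.

  Choose $\phi$ generic on a component where $\Phi$ is nonconstant, so
  that $z=\Phi(\phi)$ is a generic point of $Z$. The divisor
  $\Phi_*T_j[\phi]-a_j[z]$ on the fibre $E\otimes_{K,x}\Omega$ is
  linearly equivalent to one supported on points algebraic over $K$.
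  Such points are not generic in $Z$. Hence $\Phi_*T_j[\phi]=a_j[z]$
  in $\CHg(Z)$. Proposition \ref{prop:drinfeld} now gives
  $P(\Fr)[z]=0$, where
  \[
  P(t)=\sum_{m=0}^{2\nu}b_{2\nu-m}t^m,\qquad b_e=a_0+\dots+a_e.
  \]

  The Euler factor at $\infty$ is $(1-t)^{-1}$. So $\sum b_et^e$ is
  the $L$-series of $E$ with only the factors at $\fn$ removed. As $E$
  is not isotrivial, its full $L$-series is a polynomial whose
  reciprocal roots have absolute value $q$ \cite{DeW2}. Removing Euler
  factors multiplies it by polynomials whose reciprocal roots have
  absolute value $1$ or $q^{1/2}$. Therefore, for large $\nu$, the
  polynomial $P$ is monic and all its roots have absolute value
  $\le q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:drinfeld}]
  We shall identify the sum with a multiple of the second Chern class
  of a vector bundle on $\cY_\Omega$, and show that this class is zero
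  in $\CHg(\cY)$.

  Write $B=\cY_\Omega=\Spec R$. Let $\sigma$ denote the absolute
  $q$-power Frobenius of $B$, and also the endomorphism
  $1\times\sigma$ of $C\times_kB$. Over $R$ we have two Drinfeld
  modules: the constant one $\phi$, and the universal one $\psi$.
  Their level structures $\lambda_\phi$, $\lambda_\psi$ trivialise the
  underlying line bundles. So both are given by homomorphisms
  $A\to R\{\tau\}$, in which the image of $a$ has degree $2\deg a$ and
  unit leading coefficient.

  \smallskip\noindent\emph{Step 1: the bundles.}
  For $\chi=\phi$ or $\psi$, let $M_\chi$ be $R\{\tau\}$, with $R$
  acting on the left and $a\in A$ acting by right multiplication by
  $\chi_a$. We recall Drinfeld's description of this module
  (\cite{Dr2}, \cite[\S3]{BS}). The filtration by degree defines
  extensions of $M_\chi$ to vector bundles $\cE^\chi_i$ $(i\in\Z)$ of
  rank two on $C\times B$. They are compatible with base change and
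  have the following properties.
  \begin{itemize}
  \item $H^0(\cE^\chi_i)$ consists of the elements of degree $\le i$.
  \item $\cE^\chi_i\subset\cE^\chi_{i+1}$, with quotient a line bundle
    on $\infty\times B$, and $\cE^\chi_{i+2}=\cE^\chi_i(\infty)$.
  \item Left multiplication by $\tau$ gives injections
    $\tau_\chi\colon\sigma^*\cE^\chi_i\to\cE^\chi_{i+1}$. The cokernel
    is $R\{\tau\}/R\{\tau\}\tau\simeq R$, supported on the graph of
    the characteristic of $\chi$. In particular $\tau_\chi$ is an
    isomorphism near $\infty\times B$.
  \end{itemize}

  Let $\cH$ be the sheaf of maps of chains
  $\cE^\psi_\bullet\to\cE^\phi_\bullet$, and $\cH'$ the sheaf of maps
  of chains $\sigma^*\cE^\psi_\bullet\to\cE^\phi_{\bullet+1}$. Each is
  the kernel of a surjection from a vector bundle of rank four onto a
  line bundle on $\infty\times B$. So both are vector bundles,
  compatible with base change. Define
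  \[
  \alpha\colon\cH\to\cH',\quad f\mapsto f\circ\tau_\psi,\qquad\qquad
  \beta\colon\sigma^*\cH\to\cH',\quad g\mapsto\tau_\phi\circ g .
  \]
  The map $\beta$ is injective. Its cokernel is the rank two bundle
  \[
  Q=(\sigma^*M_\psi)^\vee|_{\{x\}\times B}
  \]
  on the graph $\{x\}\times B\simeq B$ of the characteristic of
  $\phi$.

  Put $G=\nu\infty-\fn$, a divisor on $C$. Take $\nu$ so large that
  $\cH(G)$ and $\cH'(G)$ have no $H^1$ on any fibre over $B$. Then
  $V=H^0(\cH(G))$ and $W=H^0(\cH'(G))$ are finite projective
  $R$-modules, compatible with base change. We obtain an exact
  sequence
  \begin{equation}
    \label{eq:VW}
    0\longrightarrow\sigma^*V\overset{\beta}\longrightarrow W
    \longrightarrow Q\longrightarrow0 .
  \end{equation}

  \smallskip\noindent\emph{Step 2: the scheme of isogenies.}
  Restriction to the $\fn$-torsion identifies $M_\chi/\fn M_\chi$ with
  $\Hom_k(\chi[\fn],\mathbb{G}_a)$. The level structures therefore
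  give an isomorphism $M_\psi/\fn M_\psi\to M_\phi/\fn M_\phi$
  commuting with $\tau$. Since $H^1(\cH(G))=0$, it lifts to some
  $f_0\in H^0(\cH(\nu\infty))$. The formula
  \[
  s(v)=\beta(\sigma^*(f_0+v))-\alpha(f_0+v)
  \]
  then defines a section $s$ of the pullback of $W$ to the total space
  of $V$. Let $\cZ$ be its zero scheme.

  A point of $\cZ$ over an $R$-algebra is a section $f$ of
  $\cH(\nu\infty)$ which commutes with $\tau$ and agrees with $f_0$
  modulo $\fn$. Such an $f$ is right multiplication by $u=f(1)$. So
  $\cZ$ represents the twisted polynomials $u$ with
  \[
  \deg u\le2\nu,\qquad u\phi_a=\psi_au\quad(a\in A),\qquad
  u\circ\lambda_\phi=\lambda_\psi .
  \]
  The characteristics of $\phi$ and $\psi$ are not required to agree.

  Over $\Omega$ such a $u$ is nonzero. Write $u=\tau^mu_0$ with $u_0$
  separable of degree $j$, so that $m+j\le2\nu$. Then $H=\ker u_0$ is
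  one of the submodules occurring in $T_j[\phi]$, and the point of $B$
  is $\Fr^m(\phi/H)$. Conversely each such pair $(m,H)$ arises from
  exactly one point of $\cZ$, since Drinfeld modules with level
  structure have no automorphisms. In particular $\cZ$ is finite over
  $\Omega$.

  \smallskip\noindent\emph{Step 3: $\cZ$ is reduced.}
  Take a point $(\psi,u)$ as above. The characteristic of $\psi$ is
  $y=x^{q^m}$. A tangent vector gives $\psi_a+\epsilon\psi'_a$ and
  $u+\epsilon u'$ over $\Omega[\epsilon]/(\epsilon^2)$. As
  $\tau\epsilon=0$, these satisfy
  \begin{equation}
    \label{eq:tangent}
    u'\phi_a-y(a)u'=\psi'_au\qquad(a\in A).
  \end{equation}
  So the class of $u'$ in the $A\otimes\Omega$-module
  $\Omega\{\tau\}/\Omega\{\tau\}u$ is killed by the maximal ideal of
  $y$.

  This module has the quotient
  $\Omega\{\tau\}/\Omega\{\tau\}u_0=\Hom_k(H,\Omega)$, which is killed
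  by a nonzero element of $A$. The kernel has composition factors
  supported at $x,x^q,\dots,x^{q^{m-1}}$. Since $x$ is injective, $y$
  is not in the support of the module. Hence $u'=cu$ for some
  $c\in\Omega\{\tau\}$.

  By \eqref{eq:tangent} we get $\psi'_a=c\psi_a-y(a)c$. The bound
  $\deg\psi'_a\le2\deg a$, for nonconstant $a$, forces $c\in\Omega$.
  Thus $1+\epsilon c$ is an isomorphism from the constant deformation
  of $(\psi,\lambda_\psi)$ to the given one, and the image of our
  tangent vector in $B$ is zero. The condition on level structures
  then gives $c=0$.

  So $\cZ$ is reduced, and the image of $[\cZ]$ in $CH_0(B)$ is the
  sum in the proposition.

  \smallskip\noindent\emph{Step 4: the class of $\cZ$.}
  As $B$ is affine, we may split \eqref{eq:VW} and write
  $s=(s_1,s_2)$, with values in $\sigma^*V\oplus Q$. In local
  coordinates $v_1,\dots,v_r$ on $V$, the equations $s_1=0$ have the
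  form
  \[
  v_e^q=(\text{a polynomial of degree $\le1$ in }v_1,\dots,v_r),
  \qquad1\le e\le r.
  \]
  They define a scheme $B'$ which is finite and locally free of degree
  $q^r$ over $B$. In particular $B'$ is Cohen--Macaulay of pure
  dimension two. Inside $B'$, the scheme $\cZ$ is the zero scheme of
  the section $s_2$ of a bundle of rank two, and it has dimension
  zero. Therefore $[\cZ]=c_2(Q)\cap[B']$ by
  \cite[Proposition 14.1]{Fu}. Its image in $CH_0(B)$ is
  $q^r\,c_2(Q)\cap[B]$.

  Finally, $\sigma^*M_\psi$ comes from the threefold
  $\Spec A\times_k\cY$. So $Q$ is the pullback of a vector bundle
  $Q_0$ on this threefold under the flat map
  $x\times1\colon B\to\Spec A\times_k\cY$. The class $c_2(Q_0)$ is
  represented by a $1$-cycle, and the projection of its support to
  $\cY$ misses a dense open set $\cY^\circ$. Hence $c_2(Q)\cap[B]$
  vanishes on $\cY^\circ_\Omega$, and is zero in $\CHg(\cY)$.
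\end{proof}

\end{document}
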